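\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Measuring arbitrary-order coherences with the fewest settings or detectors: Tomography of multimode multiphoton states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cost of measuring all $N$th-order coherences of $M$ optical modes with linear optics and photon counting is determined in two limits. Without auxiliary modes, exactly $\binom{N+M-1}{N}+\binom{N+M-2}{N-1}$ interferometer settings are necessary and sufficient. This proves that the lower bound of Banchi, Kolthammer, and Kim is attained for all $N$ and $M$. One fixed multiport and $M-1$ phase shifters are enough, and explicit phases are given. With auxiliary vacuum modes and a single setting, the least number of detectors is exactly $4M-4$ for $N\geq 3M-7$. For all other $N$ it is determined within a factor of six and is of order $M+M^2/N$. For $N$-photon states both schemes give a full state tomography. The use of detectors without photon-number resolution is also discussed.
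\end{abstract}

\maketitle

\section{Introduction}
Experiments with several indistinguishable photons have reached a size at which checking the prepared state is a task of its own. Photons that share a mode cannot be analyzed one at a time, and the natural quantities to determine are the normally ordered coherences of the field. Building on Mukunda and Jordan~\cite{MJ}, Schilling, von Zanthier, and Agarwal~\cite{SZA} obtained all $N$th-order coherences of two polarization modes from the $N$th intensity moment in one output port, recorded for $(N+1)^2$ explicit wave-plate settings. If photons are counted in both ports, $2N+1$ settings are necessary and sufficient~\cite{NY,HT}.

For $M$ modes, the strongest results known to us are those of Banchi, Kolthammer, and Kim~\cite{BKK}. They proved a lower bound on the number of settings, and a far larger upper bound based on unitary designs. That the lower bound is attained was observed numerically. Apart from the cases $M=2$ and $N=1$ we know of no proof, and recent work still quotes it as a lower bound~\cite{recent}. The same authors studied a single, static interferometer with additional vacuum inputs. They estimated that $2M-1$ outputs are needed for $N\gg M$, and conjectured that a random interferometer works with a number of outputs linear in $M$. Static devices have been built for two input modes~\cite{Titchener,Wang}. Other recent schemes use random settings~\cite{Thomas} or recover only part of the state~\cite{IW}.

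In this paper, we address both questions for arbitrary $N$ and $M$. We prove that the lower bound on the number of settings is always attained, even if only $M-1$ phases can be tuned. For a static device we show that at least $4M-4$ outputs are needed, however large $N$ is, and that this number suffices once $N\geq 3M-7$. We also prove the conjectured linear growth whenever $N$ is at least proportional to $M$, and show that it fails otherwise.

\section{The Framework of the Method}
\label{framework}
Let $a_1,\ldots,a_M$ be the annihilation operators of $M\geq2$ modes, let $N\geq1$, and put
\begin{equation}
m=M-1,\qquad D_N=\binom{N+m}{m}.
\end{equation}
The $N$th-order coherences are the $D_N^2$ averages $\langle a^{\dagger\alpha}a^\beta\rangle$ with multi-indices $|\alpha|=|\beta|=N$. For an $N$-photon state $\varrho$ they equal $\sqrt{\alpha!\beta!}\,\langle\beta|\varrho|\alpha\rangle$.

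A \emph{setting} is a lossless interferometer with $L\geq M$ ports, of which $L-M$ inputs are in the vacuum. Up to vacuum terms, which do not contribute to normally ordered averages, its outputs are $b_j=\sum_kV_{jk}a_k$. Here $V$ is any $L\times M$ matrix with $V^\dagger V=1$. Photon counting yields the intensity moments $\langle b^{\dagger\nu}b^\nu\rangle$ with $|\nu|=N$. For an $N$-photon state, these are $\nu!$ times the probabilities of the count patterns $\nu$.

In normally ordered expressions we may replace $a_k$ and $a_k^\dagger$ by independent commuting variables $x_k$ and $y_k$. The coherences then correspond to the monomials of the space $\cP_N$ of polynomials that are homogeneous of degree $N$ in $x$ and of degree $N$ in $y$. The output intensities become
\begin{equation}
I_j=\Big(\sum_kV_{jk}x_k\Big)\Big(\sum_kV_{jk}^*y_k\Big),\quad \sum_jI_j=Q,
\label{intensities}
\end{equation}
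where $Q=x\cdot y$. The dot product never includes a complex conjugation, and a \emph{form} is a homogeneous polynomial.

We call a list of settings \emph{complete in order $N$} if the products $I_1^{\nu_1}\cdots I_L^{\nu_L}$ with $|\nu|=N$, taken for each setting in the list, together span $\cP_N$. Every $N$th-order coherence of any field is then a fixed linear combination of measured moments. Completeness is also necessary for $N$-photon tomography. Indeed, the span is closed under taking adjoints and contains $Q^N$, which represents $N!$ times the identity. If the span is a proper subspace, some traceless Hermitian $H\neq0$ is orthogonal to it, and the states $1/D_N\pm\epsilon H$ give the same counts.

Our first result concerns interferometers without auxiliary modes.

\medskip\noindent\textbf{Result A.} \emph{For $L=M$, the least number of settings that is complete in order $N$ is}
\begin{equation}
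R_N=D_N+D_{N-1}.
\end{equation}
\emph{With probability one, $R_N$ independent Haar-random settings are complete. So are $R_N$ settings of the form}
\begin{equation}
V_{jk}=\Big(\delta_{jk}+\frac{e^{i\theta}-1}{M}\Big)e^{i\phi_k},\qquad \phi_1=0,
\label{multiport}
\end{equation}
\emph{with a common $\theta$, for almost every choice of $\theta$ and of the $mR_N$ phases. This holds in particular if all these angles are square roots of distinct primes. In each case the first $R_n$ settings are complete in order $n$, for every $n\leq N$.}
\medskip

The second result concerns a single setting. Define the integer
\begin{equation}
r=2+\Big\lfloor\frac{3(M-2)}{N+2}\Big\rfloor ,
\label{rdef}
\end{equation}
which satisfies $2\leq r\leq M$.

\medskip\noindent\textbf{Result B.} \emph{The least number $L_{\min}$ of ports for which one setting is complete in order $N$ obeys}
\begin{equation}
\max\Big\{4M-4,\;2M-1+\frac{m^2}{N}\Big\}\leq L_{\min}\leq r(2M-r).
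\label{portbounds}
\end{equation}
\emph{For every $L\geq r(2M-r)$, a Haar-random interferometer is complete with probability one. In particular, $L_{\min}=4M-4$ for $N\geq3M-7$.}
\medskip

The two sides of Eq.~(\ref{portbounds}) differ by at most a factor of six, because
\begin{align}
r(2M-r)&=4m+(r-2)(2M-r-2)\nonumber\\
&\leq4m+6m^2/N .
\end{align}

Two elementary facts are used repeatedly. First, completeness means that some minor of a matrix is nonzero, and this minor is a polynomial in the entries of the unitaries and their conjugates. A real-analytic function on a connected manifold vanishes either everywhere or on a set of measure zero. Each statement about Haar-random settings therefore follows from a single complete example.

The second fact is the interpolation scheme of Chung and Yao~\cite{CY}. Let $\ell_1,\ldots,\ell_{N+w-1}$ be linear forms on $\mathbb{C}^w$, any $w$ of which are independent. For a set $J$ of $w-1$ indices, let $p_J\neq0$ be a common zero of the $\ell_j$ with $j\in J$. Then
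\begin{equation}
\prod_{j\notin J}\ell_j(p_{J'})\neq0\quad\text{if and only if}\quad J'=J.
\label{lagrange}
\end{equation}
These $\binom{N+w-1}{N}$ products are thus a basis of the forms of degree $N$, and no nonzero form of that degree vanishes at all $p_J$.

\section{A Minimal Set of Settings}
\label{settings}
We begin with the lower bound in Result A, which is due to Ref.~\cite{BKK}. The quotient $\cP_N/Q\cP_{N-1}$ has dimension
\begin{equation}
D_N^2-D_{N-1}^2=R_Nd_N,\quad d_N=\binom{N+M-2}{N},
\label{quotient}
\end{equation}
where $d_N=D_N-D_{N-1}$. In the quotient, $I_1$ can be replaced by $-(I_2+\cdots+I_M)$. One setting therefore contributes at most $d_N$ dimensions, and at least $R_N$ settings are needed.

It remains to show that the contributions of $R_N$ settings can be made independent. We prove this for a limit of the settings (\ref{multiport}) at complex angles, in which each setting is described by one vector $p\in\mathbb{C}^M$. Afterwards we return to real angles.

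\subsection{A set of $R_N$ vectors}
Identify $p\in\mathbb{C}^M$ with the polynomial $p(s)=p_1s^m+\cdots+p_M$. Choose disjoint sets $A$ and $B$ of positive numbers with $|A|=N+m$ and $|B|=N+m-1$. Let $Z$ consist of the vectors
\begin{equation}
p_J(s)=\prod_{\lambda\in J}(s+\lambda),
\end{equation}
where $J$ runs through the $m$-element subsets of $A$ and the $m$-element subsets of $B$. Then $|Z|=D_N+D_{N-1}=R_N$. Each $p\in Z$ has positive components and $p_1=1$. The set has three properties.

(i) \emph{No nonzero form of degree $N$ or $N-1$ vanishes on $Z$.} For degree $N$, apply Eq.~(\ref{lagrange}) to the linear forms $p\mapsto p(-\lambda)$ with $\lambda\in A$. Any $M$ of them are independent by Vandermonde's determinant. For degree $N-1$, multiply first by a nonzero linear form.

(ii) \emph{There are weights $c_p\neq0$ such that}
\begin{equation}
\sum_{p\in Z}c_pf(p)=0\quad\text{\emph{for all forms $f$ of degree $2N-1$.}}
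\label{relation}
\end{equation}
To find them, we adapt the cubature construction of Berens, Schmid, and Xu~\cite{BSX}. For $\lambda\in A\cup B$ put $\omega_\lambda=\prod_{\mu\neq\lambda}(\lambda-\mu)^{-1}$, with $\mu$ ranging over $A\cup B$. The divided difference on these $2N+2m-1$ nodes annihilates every polynomial $h$ of degree at most $2N+2m-3$, so that
\begin{equation}
\sum_{\lambda\in A}\omega_\lambda h(\lambda)=-\sum_{\lambda\in B}\omega_\lambda h(\lambda).
\label{divided}
\end{equation}
The symmetric polynomial
\begin{equation}
f\Big(\prod_{k=1}^m(s+\lambda_k)\Big)\prod_{k<l}(\lambda_k-\lambda_l)^2
\end{equation}
has degree at most $2N-1+2(m-1)$ in each $\lambda_k$. We may thus apply Eq.~(\ref{divided}) to each variable in turn. The weighted sum over $A^m$ then equals $(-1)^m$ times the weighted sum over $B^m$. Terms with a repeated node vanish, and each subset $J$ occurs $m!$ times. This is Eq.~(\ref{relation}), with
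\begin{equation}
c_{p_J}=\pm\prod_{\lambda\in J}\omega_\lambda\prod_{\lambda,\mu\in J,\ \lambda<\mu}(\lambda-\mu)^2\neq0 .
\end{equation}

(iii) \emph{If numbers $\gamma_p$ satisfy $\sum_pc_pf(p)\gamma_p=0$ for all forms $f$ of degree $N$, then $\gamma_p=g(p)$ for a form $g$ of degree $N-1$.} By (i), there are $D_N$ independent conditions, so their solutions make up a space of dimension $R_N-D_N=D_{N-1}$. By (ii), every vector $(g(p))_{p\in Z}$ is a solution. By (i), these vectors already fill $D_{N-1}$ dimensions.

\subsection{The limiting settings}
Let $\cW_p$ be the span of the polynomials $(p\cdot x)^N(v\cdot y)^N$ with $p\cdot v=0$. We claim that
\begin{equation}
\cP_N=Q\cP_{N-1}+\sum_{p\in Z}\cW_p .
\label{spanning}
\end{equation}
Let $\Gamma$ be a linear functional on $\cP_N$ that vanishes on the right-hand side, and put
\begin{equation}
F(u,v)=\Gamma\big[(u\cdot x)^N(v\cdot y)^N\big].
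\end{equation}
We must show that $F=0$. Since $\Gamma$ annihilates $Q\cP_{N-1}$, we have $\partial_u\cdot\partial_vF=0$. Since it annihilates $\cW_p$, the polynomial $F(p,v)$ vanishes on the hyperplane $p\cdot v=0$. Hence
\begin{equation}
F(p,v)=(p\cdot v)\,g_p(v),\qquad p\in Z,
\end{equation}
with forms $g_p$ of degree $N-1$. Consider
\begin{equation}
\Phi(u,v)=\sum_{p\in Z}c_p(p\cdot u)^Ng_p(v)
\end{equation}
and the operator $E=v\cdot\partial_u$. We find
\begin{equation}
E\Phi=N\sum_{p\in Z}c_p(p\cdot u)^{N-1}F(p,v)=0
\end{equation}
by Eq.~(\ref{relation}), because $(p\cdot u)^{N-1}F(p,v)$ has degree $2N-1$ in $p$.

We now use the Bargmann scalar product, in which the monomials are orthogonal and $\|u^\alpha v^\beta\|^2=\alpha!\beta!$. Differentiation is then adjoint to multiplication, so $E^\dagger=u\cdot\partial_v$ and $[E^\dagger,E]=u\cdot\partial_u-v\cdot\partial_v$. As $\Phi$ has degree $N$ in $u$ and $N-1$ in $v$,
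\begin{equation}
0=\|E\Phi\|^2=\|E^\dagger\Phi\|^2+\|\Phi\|^2 ,
\end{equation}
and $\Phi=0$. Comparing coefficients in $u$ gives $\sum_pc_pf(p)g_p(v)=0$ for every form $f$ of degree $N$.

Property (iii), applied to each coefficient of $g_p$, now provides a polynomial $g(u,v)$ of degree $N-1$ in $u$ with $g_p(v)=g(p,v)$. The difference $F-(u\cdot v)g$ vanishes for all $u\in Z$, and so is zero by (i). Finally,
\begin{equation}
\|F\|^2=\langle(u\cdot v)g,F\rangle=\langle g,\partial_u\cdot\partial_vF\rangle=0 .
\end{equation}
This proves Eq.~(\ref{spanning}).

\subsection{Return to real angles}
The matrix (\ref{multiport}) is unitary, because the matrix with all entries $1/M$ is an orthogonal projector. With $\zeta=e^{i\theta}$ and $p_k=e^{i\phi_k}$, Eq.~(\ref{intensities}) reads
\begin{equation}
I_j=\big[p_jx_j+(\zeta-1)X\big]\big[y_j/p_j+(\zeta^{-1}-1)Y\big],
\label{laurent}
\end{equation}
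where $X=p\cdot x/M$ and $Y=M^{-1}\sum_ky_k/p_k$. This expression makes sense for all nonzero complex $\zeta$ and $p_k$.

For each of $R_N$ settings, take the $d_N$ monomials of degree $N$ in $I_2,\ldots,I_M$. By Eq.~(\ref{quotient}), their coordinates in a monomial basis of $\cP_N/Q\cP_{N-1}$ make up a square matrix. Its determinant $\Delta_N$ is a Laurent polynomial with rational coefficients in $\zeta$ and in the $p_k$ of all settings.

The term of highest order in $\zeta$ in Eq.~(\ref{laurent}) is $\zeta X(y_j/p_j-Y)$. The linear forms $y_j/p_j-Y$ with $j\geq2$ are a basis of the forms $v\cdot y$ with $p\cdot v=0$. The leading terms of the $d_N$ monomials are therefore a basis of $\cW_p$. By Eq.~(\ref{spanning}), the coefficient of $\zeta^{NR_Nd_N}$ in $\Delta_N$ is nonzero when the $R_N$ vectors $p$ are those of $Z$. Hence $\Delta_N$ is not the zero polynomial.

A nonzero Laurent polynomial is nonzero at almost every point whose coordinates have modulus one. If its coefficients are rational, it is also nonzero at every point with algebraically independent coordinates. The Lindemann--Weierstrass theorem states that exponentials of algebraic numbers are algebraically independent if those numbers are linearly independent over the rationals~\cite{Baker}. It applies when the angles are square roots of distinct primes.

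The same argument holds for $\Delta_n$, built from the first $R_n$ settings, for every $n\leq N$. Suppose that all these determinants are nonzero and that order $n-1$ is complete, which is trivially true for $n=1$. Since $Q=\sum_jI_j$ in every setting, the products of degree $n$ span at least $Q\cP_{n-1}$. Since $\Delta_n\neq0$, they also span the quotient, and hence all of $\cP_n$. Induction completes the proof of Result A.

The proof contains a reconstruction recipe. For $n=0,\ldots,N$, with $R_0=1$, use the first $R_n$ settings to record the moments belonging to
\begin{equation}
Q^{N-n}I_2^{\nu_2}\cdots I_M^{\nu_M},\qquad\nu_2+\cdots+\nu_M=n .
\label{recipe}
\end{equation}
These are exactly $D_N^2$ numbers. They are related to the coherences by a block-triangular system whose diagonal blocks have the determinants $\Delta_n$.

\section{A Single Setting}
\label{single}
We now turn to Result B. The ideas of using matrices of rank two and of sampling polynomials along curves come from phase retrieval~\cite{CEHV,BH}, where one recovers a vector from first-order intensities. The present task is to recover all $D_N^2$ coherences, and the main additional step is the degree estimate of Sec.~\ref{estimate}.

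\subsection{The necessary number of ports}
Each $I_j$ is a linear function of the matrix $T=xy^{\mathsf T}$. The complex $M\times M$ matrices of rank at most two make up an algebraic cone of dimension $4M-4$~\cite{Harris}. If $L<4M-4$, the $L$ linear functions therefore have a common nonzero root on this cone. Write the root as $T-T'$, where $T$ has rank one, and $T'$ is either zero or of rank one and not proportional to $T$.

Every polynomial in the $I_j$ takes the same value at $T$ and $T'$. However, some linear function of the matrix entries vanishes at $T'$ and not at $T$. Its $N$th power belongs to $\cP_N$ and cannot be a polynomial in the $I_j$. Thus $L_{\min}\geq4M-4$ for every $N$.

There must also be at least as many moments as coherences:
\begin{equation}
\prod_{n=1}^N\frac{L-1+n}{n}\geq\prod_{n=1}^N\frac{(m+n)^2}{n^2}.
\label{counting}
\end{equation}
For some $n\leq N$ the factor on the left is at least the factor on the right. This gives $L\geq2m+1+m^2/n$, and with it the lower bound in Eq.~(\ref{portbounds}).

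\subsection{Construction of the interferometer}
\label{construction}
Put $x(s)=\sum_kx_ks^{k-1}$ and $y(t)=\sum_ky_kt^{k-1}$. For real $\eta$ define
\begin{equation}
\sigma(\eta)=\eta^r+i\eta,\qquad I(\eta)=x(\sigma)\,y(\sigma^*),
\end{equation}
and let $W\subset\cP_1$ be the span of all $I(\eta)$.

A linear functional on $\cP_1$ is described by its value $h(s,t)$ on $x(s)y(t)$, which is an arbitrary polynomial of degree at most $m$ in each variable. In the coordinates $s=\xi+i\eta$ and $t=\xi-i\eta$, it annihilates $W$ exactly if $h$ vanishes on the curve $\xi=\eta^r$. This is the case for the product of $\eta^r-\xi$ with any polynomial of degree at most $m-r$ in each of $s$ and $t$. Consequently,
\begin{equation}
\dim W\leq M^2-(M-r)^2=r(2M-r).
\end{equation}

For $L\geq r(2M-r)$ we can thus choose distinct $\eta_1,\ldots,\eta_L$ such that the $I(\eta_j)$ span $W$. For $r=2$, any $4m$ distinct positive values will do. Indeed, $h(\sigma,\sigma^*)$ is then a polynomial in $\eta$ of degree at most $4m$ with no term $\eta^{4m-1}$. It cannot have $4m$ positive roots unless it is zero.

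The interferometer is
\begin{equation}
V=K(K^\dagger K)^{-1/2},\qquad K_{jk}=\sigma(\eta_j)^{k-1},
\label{static}
\end{equation}
where $K$ has rank $M$ by Vandermonde's determinant. The factor $(K^\dagger K)^{-1/2}$ is an invertible linear substitution of $x$ and $y$, and does not affect completeness. It therefore suffices to show that the products of $N$ elements of $W$ span $\cP_N$.

Suppose that a functional $\Gamma\neq0$ annihilates these products, and put
\begin{equation}
G(s,t)=\Gamma\Big[\prod_{l=1}^Nx(s_l)\,y(t_l)\Big],
\end{equation}
where $s$ and $t$ now have $N$ components. The polynomial $G$ is nonzero, is symmetric in $t_1,\ldots,t_N$, and has degree at most $m$ in each variable. With $s_l=\xi_l+i\eta_l$ and $t_l=\xi_l-i\eta_l$, it vanishes when $\xi_l=\eta_l^r$ for all $l$.

In $G$, replace factors $\eta_l^r$ by $\xi_l$ until every exponent of every $\eta_l$ is below $r$. The result still vanishes on the curves. It is the zero polynomial, because the monomials $\xi^a\eta^b$ with $b<r$ restrict to distinct powers of $\eta$. Each replacement lowers the total degree, since $r\geq2$. A monomial of $G$ of highest total degree that admits no replacement could thus never cancel, so there is no such monomial.

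The homogeneous part of $G$ of highest degree, which we call $G_0$, therefore has the following property:
\begin{equation}
\begin{array}{c}
\text{every monomial of }G_0(s,s+\tau)\\
\text{is divisible by some }\tau_l^r .
\end{array}
\label{ideal}
\end{equation}
Here we used $\tau_l=t_l-s_l=-2i\eta_l$. Like $G$, the polynomial $G_0$ is nonzero, symmetric in $t$, and of degree at most $m$ in each variable.

\subsection{A degree estimate}
\label{estimate}
We show that such a polynomial can exist only if
\begin{equation}
(N+2)(r-1)\leq3(M-2).
\label{degree}
\end{equation}
This contradicts Eq.~(\ref{rdef}) and so completes the proof of Result B.

Let $e(t)$ be the vector of the $N$ elementary symmetric functions of $t$. A symmetric polynomial of degree at most $m$ in each $t_l$ is a polynomial of total degree at most $m$ in $e(t)$. We may thus write
\begin{equation}
G_0(s,t)=\sum_{n=q}^m\Pi_n\big(s,e(t)-e(s)\big),
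\end{equation}
where $\Pi_n$ is homogeneous of degree $n$ in its second argument, $\Pi_q\neq0$, and $q\leq m$. The Jacobian matrix of $e$ is invertible when the $s_l$ are distinct. The part of $G_0(s,s+\tau)$ of lowest order in $\tau$ is therefore the nonzero polynomial
\begin{equation}
P=\Pi_q\Big(s,\sum_l\tau_l\,\partial_le(s)\Big)=\sum_{|\alpha|=q}C_\alpha(s)\,\tau^\alpha .
\end{equation}
The vector $\partial_ke-\partial_le$ vanishes for $s_k=s_l$. By the chain rule,
\begin{equation}
(s_k-s_l)^d\quad\text{divides}\quad(\partial_{\tau_k}-\partial_{\tau_l})^dP
\label{divisible}
\end{equation}
for all $k\neq l$ and all $d\geq0$.

Among the multi-indices with $C_\alpha\neq0$, fix one for which $\sum_l\alpha_l^2$ is smallest. By Eq.~(\ref{ideal}), one of its entries is at least $r$, and we number the variables so that $\alpha_1\geq r$. We now bound the degree of $C_\alpha$ in $s_1$ from both sides.

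For the lower bound, let $l\geq2$ be such that $d=\alpha_1-\alpha_l-1$ is positive. Let $\alpha^{(j)}$ arise from $\alpha$ by moving $j$ units from the first entry to the $l$th. This changes the sum of squares by $-2j(\alpha_1-\alpha_l-j)$, so $C_{\alpha^{(j)}}=0$ for $1\leq j\leq d$. In $(\partial_{\tau_1}-\partial_{\tau_l})^dP$, the coefficient of $\tau^\alpha/\tau_1^d$ is a linear combination of $C_{\alpha^{(0)}},\ldots,C_{\alpha^{(d)}}$. It thus reduces to $C_\alpha\,\alpha_1!/(\alpha_1-d)!$. By Eq.~(\ref{divisible}), $(s_1-s_l)^d$ divides $C_\alpha$. These factors are coprime for different $l$, whence
\begin{equation}
\deg_{s_1}C_\alpha\geq\sum_{l=2}^N(\alpha_1-\alpha_l-1)=N\alpha_1-q-N+1 .
\label{below}
\end{equation}
Including the terms with $d\leq0$ only weakens this inequality.

For the upper bound, differentiate $G_0$ exactly $\alpha_l$ times with respect to $t_l$ and then set $t_l=s_l$, for each $l\geq2$. The result has degree at most $m$ in $s_1$ and in $t_1$. It is divisible by $(t_1-s_1)^{\alpha_1}$, because $G_0(s,s+\tau)$ has no terms of order below $q$ in $\tau$. The quotient has degree at most $m-\alpha_1$ in $s_1$ and in $t_1$. At $t_1=s_1$ it equals $\alpha_2!\cdots\alpha_N!\,C_\alpha$. Hence
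\begin{equation}
\deg_{s_1}C_\alpha\leq2(m-\alpha_1).
\label{above}
\end{equation}

Equations (\ref{below}) and (\ref{above}), together with $q\leq m$ and $\alpha_1\geq r$, give $(N+2)r\leq3m+N-1$. This is Eq.~(\ref{degree}).

\section{Examples and further applications}
For $M=2$, Result A returns the known $2N+1$ directions on a cone~\cite{NY}, and Result B gives four ports. The first new case is $M=3$, $N=2$, with 36 unknowns. Nine settings of the form (\ref{multiport}) determine them, for instance with $\theta=\sqrt2$ and
\begin{equation}
(\phi_2,\phi_3)=(\sqrt3,\sqrt5),(\sqrt7,\sqrt{11}),\ldots,(\sqrt{61},\sqrt{67}).
\end{equation}
Equation (\ref{recipe}) selects $1+8+27=36$ moments from these settings. Alternatively, one may use the static device (\ref{static}) with $\sigma(\eta_j)=j^2+ij$ and $j=1,\ldots,8$. Its 36 second-order moments are all independent. Further values are collected in Table~\ref{table}.

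\begin{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$M$ & $N$ & unknowns & settings $R_N$ & ports $L_{\min}$\\
\hline\hline
2 & $\geq1$ & $(N+1)^2$ & $2N+1$ & 4\\
3 & $\geq2$ & $\binom{N+2}{2}^2$ & $(N+1)^2$ & 8\\
4 & 2 & $10^2$ & 14 & 14 or 15\\
4 & 5 & $56^2$ & 91 & 12\\
5 & 8 & $495^2$ & 825 & 16\\
\hline
\end{tabular}
\caption{The least number of settings without auxiliary modes, and the least number of ports for a single setting. The lower value in the third row follows from Eq.~(\ref{counting}).}
\label{table}
\end{table}

Reference~\cite{BKK} proposed the counting criterion $\binom{N+L-2}{N}\geq D_N^2-D_{N-1}^2$ for a single setting, which leads to the estimate $2M-1$ quoted in the Introduction. Result B shows that this criterion is not sufficient. For $M=3$, $N=4$, and $L=7$ it holds, since $126\geq125$, yet no device with seven ports is complete. For large $N$ the estimate is too small by a factor that tends to two as $M$ grows.

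The static scheme also works with click detectors, which do not resolve photon numbers. For an $N$-photon state, the probability that $N$ given ports all click is the moment belonging to the product of their $N$ distinct intensities. We show that the least number $L_{\rm c}$ of ports for which these coincidences determine the state obeys
\begin{equation}
N+2M-2+\frac{m^2}{N}\leq L_{\rm c}\leq N-1+r(2M-r).
\label{click}
\end{equation}
The lower bound follows from $\binom{L}{N}\geq D_N^2$, which is Eq.~(\ref{counting}) with $L-N+1$ in place of $L$. Here the probabilities are used as an unnormalized linear measurement, as is appropriate when the total count rate is not known in advance.

For the upper bound, put $w=\dim W$. A proper subspace of $W$ contains $I(\eta)$ for only finitely many $\eta$, because a nonzero functional on $W$ yields a nonzero polynomial in $\eta$. We can therefore choose the $\eta_j$ one after another so that any $w$ of the $I(\eta_j)$ are independent. Regard them as linear forms on the dual of $W$. If $L\geq N+w-1$, Eq.~(\ref{lagrange}) shows that the products of $N$ distinct ones span all products of $N$ elements of $W$. By Secs.~\ref{construction} and \ref{estimate}, they span $\cP_N$.

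For $M=2$, Eq.~(\ref{click}) gives the value $N+3$ found in Refs.~\cite{Titchener,Wang}. For $N\geq3M-7$ it shows that $N+4M-5$ click detectors suffice, whereas multiplexing every output, as suggested in Ref.~\cite{BKK}, takes a number of order $NM$.

Nothing in the proofs depends on the physical nature of the modes. The results apply equally to paths, time bins, or transverse modes of light, and to the internal levels of bosonic atoms, provided that the linear mode transformations and the particle counting are available.

\section{Conclusion}
All $N$th-order coherences of $M$ modes can be measured with $D_N+D_{N-1}$ settings of an $M$-port interferometer, and not with fewer. A fixed multiport preceded by $M-1$ phase shifters reaches this minimum. If auxiliary vacuum modes are used instead, one static device suffices. Its least number of ports is of order $M+M^2/N$, and equals $4M-4$ for $N\geq3M-7$.

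These results concern exact invertibility. The explicit angles and nodes given here have not been optimized against noise, and no claim is made about the number of copies required. The exact value of $L_{\min}$ for general $N<3M-7$ remains open, as does the exact trade-off when several settings and auxiliary modes are combined.

\end{document}
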